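# Real-Analytic Nonintegrability of the Anisotropic Manev Problem at Every Energy and in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the real-analytic first integrals of the anisotropic Manev problem, with no smallness assumption and no exceptional parameter values. In the plane, every such integral is constant on every energy level, even if it is only required to exist near collision. In any dimension, every such integral is functionally dependent on the angular momenta left over by the anisotropy. The problem is therefore analytically integrable only when it is isotropic. The obstruction does not come from chaos: at nonnegative energy there is no recurrence, and nonconstant smooth integrals exist.

**Key words:** Manev problem, anisotropy, nonintegrability, collision manifold

## I. Introduction

The anisotropic Manev problem describes a particle in the potential $-1/\rho-b/\rho^2$, where $b>0$ and $\rho^2=\sum\mu_jq_j^2$ with all $\mu_j>0$. It adds an inverse-square correction to Gutzwiller's anisotropic Kepler problem [1]. Its planar collision manifold was described by Craig, Diacu, Lacomba and Pérez [2].

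Diacu and Santoprete [3] studied the planar problem for weak anisotropy. Their nonintegrability theorem, obtained by Poincaré's method, excludes integrals that are formal power series in the anisotropy parameter. Such a statement leaves open whether the system has an integral for a given value of that parameter. They later found transverse homoclinic orbits to a periodic orbit of the collision manifold, for weak anisotropy and negative energy [4].

Arribas, Elipe and Riaguas [5] obtained meromorphic nonintegrability from Morales–Ramis theory; see also [6] for the Kepler case. That theory needs the integral to extend along a complexified solution, which a real-analytic function need not do. The question is also sensitive to the form of the potential: the planar problem becomes integrable if only the term $1/\rho$ is made isotropic [7].

Our main result settles the real-analytic question for all parameters.

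> *For every dimension $d\ge2$, all coefficients $\mu_j$ that are not all equal, every $b>0$ and every energy, each real-analytic first integral on the energy level is functionally dependent on the angular momenta $q_ip_j-q_jp_i$ with $\mu_i=\mu_j$. If the $\mu_j$ are distinct, it is constant. The integral need only be defined for $0<|q|<\delta$.*

Nothing is assumed about the behavior of the integral as $q\to0$, or about its dependence on the energy and the parameters.

Sections II and III attach a limit velocity and a phase to collision orbits. In Section IV we continue near-collision passages to complex values of their duration. In Section V we use them to show that an analytic integral cannot depend on the phase. In Section VI we show that it cannot depend on the limit velocity either, which settles the planar case. Section VII treats higher dimensions. Section VIII shows that analyticity cannot be weakened to smoothness, and comments on the zero-energy chaos announced in [3].

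Several ideas are borrowed. Moser [8] derived nonintegrability from passages near a parabolic periodic orbit, using a transverse homoclinic orbit, which we do not need. Slanted strips come from the unfolding of parabolic fixed points [9], and mode-by-mode integration along complex rays from the theory of separatrix splitting [10]. The use of branching as an obstruction is due to Ziglin [11]. The quadratic form (5) comes from the integrals of Braden's system [12].

## II. Equations of motion

The Hamiltonian is
$$H=\frac12|p|^2-\frac1\rho-\frac b{\rho^2},\qquad \rho^2=\sum_{j=1}^d\mu_jq_j^2. \tag{1}$$
Fix $h\in\mathbb R$ and let $M=\{H=h,\ 0<|q|<\delta\}$, with $\delta$ so small that $p\ne0$ on $M$. This is a connected analytic manifold. A *first integral* will mean a real-analytic function on $M$ that is constant along the flow.

Until Theorem 4 we assume the $\mu_j$ distinct. Multiplying $\rho$ by a constant only changes $b$, $h$ and the unit of time, so we may take
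$$\mu_1=\mu>\mu_2=1>\mu_3>\dots>\mu_d .$$
In the invariant $(q_1,q_2)$-plane we use polar coordinates $(r,\theta)$ and put
$$v=r\dot r,\quad u=r^2\dot\theta,\quad ds=r^{-2}dt,\quad \Delta=\mu\cos^2\theta+\sin^2\theta,\quad \nu=\sqrt{2b/\mu}.$$
The equations of motion and the energy relation become
$$r_s=rv,\quad v_s=\frac r{\sqrt\Delta}+2hr^2,\quad \theta_s=u,\quad u_s=(\mu-1)\sin\theta\cos\theta\Big(\frac{2b}{\Delta^2}+\frac r{\Delta^{3/2}}\Big), \tag{2}$$
$$u^2+v^2=\frac{2b}\Delta+\frac{2r}{\sqrt\Delta}+2hr^2. \tag{3}$$
They extend to the collision manifold $r=0$. Where $u>0$ we take $\theta$ as time, denote $d/d\theta$ by a prime, and obtain
$$r'=\frac{rv}u,\qquad v'=\frac{r(\Delta^{-1/2}+2hr)}u, \tag{4}$$
with $u=u(\theta,r,v)$ given by (3). The points $r=0$, $|v|<\nu$, are periodic orbits.

For $d\ge3$ we also need the normal variational equations $\ddot q_j=-\mu_j(\rho^{-3}+2b\rho^{-4})q_j$, $j\ge3$, along planar solutions.

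**Lemma 1.** *Near $r=0$, $|v|<\nu$, $u>0$, there are linear changes $(q_j,p_j)\mapsto Z_j=(Q_j,P_j)$ of determinant one, analytic for $r>0$ and periodic in $\theta$, such that*
$$Z_j'=\big(N_j(v)+O(r)\big)Z_j,\qquad N_j=k_j(v)\begin{pmatrix}0&1\\-D_j(v)&0\end{pmatrix},\qquad D_j=\frac{\mu(\nu^2\mu_j-v^2)}{(\mu-\mu_j)(1-\mu_j)}.$$
*Here $k_j>0$, and the coefficients are analytic at $r=0$.*

**Proof.** The function $\eta=q_j/r$ satisfies $\eta_{ss}+(2b\mu_j\Delta^{-2}-v^2+O(r))\eta=0$, and the map $(q_j,p_j)\mapsto(\eta,\eta_s)$ has determinant one.

On $r=0$, the functions $n_1=\cos\theta$ and $n_2=\sin\theta$ satisfy this equation with $\mu_1$ and $\mu_2$ in place of $\mu_j$. Hence $L_i=n_i\eta_s-(n_i)_s\eta$ obeys $(L_i)_s=2b(\mu_i-\mu_j)n_i\eta/\Delta^2$. Since $\sum\mu_in_iL_i=\Delta\eta_s-\Delta_s\eta/2$, the form
$$U_j=\sum_{i=1}^2\frac{\mu_iL_i^2}{\mu_i-\mu_j}-\frac{2b\eta^2}\Delta \tag{5}$$
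is conserved. So is its determinant, because the linear flow preserves area. Evaluation at $\theta=0$ shows that this determinant is $D_j$.

Put $A=\sum\mu_in_i^2/(\mu_i-\mu_j)>0$, $Q_j=\eta/\sqrt A$ and $P_j=A(Q_j)_s$. On $r=0$ we get $U_j=P_j^2+D_jQ_j^2$, so $Q_j'=P_j/(Au)$ and $P_j'=-D_jQ_j/(Au)$. The matrices of this system commute for different $\theta$. A periodic change of determinant one therefore replaces $1/(Au)$ by its mean $k_j(v)$. Since $v'=O(r)$, the lemma follows. ∎

A *polynomial integral* is a real polynomial $\mathcal P$ in the normal variables, homogeneous of some degree $m_j$ in each pair $(q_j,p_j)$, which is conserved by the normal variational equations and whose coefficients are analytic on the planar manifold $M$. It *involves* the direction $j$ if $m_j>0$. We retain only the directions involved, and write $Z=(Z_j)$ and $N=\operatorname{diag}(N_j)$. A planar first integral is a polynomial integral that involves no direction.

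## III. Asymptotic coordinates for collision orbits

Let $\lambda(v)$ be the mean of $v/u(\theta,0,v)$ over $\theta$. If no direction is involved, put $v_*=-\nu$ and $I=(v_*,0)$. Otherwise put $v_*=-\nu\sqrt{\min\mu_j}$, with the minimum taken over the directions involved, and let $I$ be an open interval extending $[v_*,0)$ slightly to the left.

**Lemma 2.** *For initial data $(r,v)$ in a complex neighborhood of $\{0\}\times I$, the limits*
$$v_\infty=\lim_{\theta\to\infty}v(\theta),\qquad R=\lim_{n\to\infty}r(2\pi n)e^{-2\pi n\lambda(v_\infty)},\qquad W=\lim_{\theta\to\infty}e^{-\theta N(v_\infty)}Z(\theta)$$
*exist and are holomorphic. The pair $(R,v_\infty)$ gives local coordinates near $r=0$ and determines the orbit. Each map $Z_j\mapsto W_j$ has determinant one.*

**Proof.** On $r=0$ the multiplier of $r$ over a period is $e^{2\pi\lambda(v)}$, of modulus less than one. So $r$ decays exponentially, locally uniformly in the data, and $v$ converges at the same rate. Successive quotients in the sequence defining $R$ are $1+O(r(2\pi n))$, so this sequence converges.

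The eigenvalues of $N$ are imaginary on $[v_*,0)$, so nearby their real parts are smaller in modulus than $|\operatorname{Re}\lambda|/4$. Thus $e^{-\theta N(v_\infty)}Z$ solves a linear system with traceless, exponentially decaying blocks, and it converges.

The Jacobian of $(R,v_\infty)$ at $r=0$ is triangular with nonzero diagonal. Two orbits with the same limits therefore agree at $\theta=2\pi n$ for large $n$. ∎

For a real orbit with $r>0$, define the *phase* $\varphi$ by $R=e^{-\lambda(v_\infty)\varphi}$. Delaying a solution by $2\pi$ adds $2\pi$ to $\varphi$ and leaves $e^{\varphi N}W$ unchanged. A polynomial integral can therefore be written as
$$\mathcal P=\mathcal F\big(v_\infty,\varphi;e^{\varphi N(v_\infty)}W\big),$$
where $\mathcal F$ is analytic on $I\times\mathbb R$, $2\pi$-periodic in $\varphi$, and polynomial in its last argument.

For $v_*<v\le0$ put $\xi_j=P_j+i\sqrt{D_j}\,Q_j$ and $\omega_j=k_j\sqrt{D_j}>0$. On $(v_*,0)$ we expand
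$$\mathcal F=\sum_{k,\alpha,\beta}c_{k\alpha\beta}(v)\,e^{ik\varphi}\xi^\alpha\bar\xi^\beta . \tag{6}$$
The coefficient of $\xi(W)^\alpha\bar\xi(W)^\beta$ in $\mathcal P$ is then
$$\sum_kc_{k\alpha\beta}(v_\infty)\,e^{i(k+(\alpha-\beta)\cdot\omega(v_\infty))\varphi}. \tag{7}$$

## IV. Complex near-collision orbits

We now study (4) near the parabolic orbit $r=v=0$. The time $\theta$ remains real throughout this section and the next. We write $O_n$ for an analytic function that is $O((|x|+|y|^{1/2})^n)$.

**Lemma 3.** *There is a real-analytic change $(r,v)\mapsto(x,y)$, periodic in $\theta$ and fixing the origin, such that, with $g=y-x^2$,*
$$x'=y(1+O_{15}),\qquad g'=y\,O_{16}. \tag{8}$$
*The quotient $r/y$ is analytic and positive. On $y=0$, $v$ is an increasing function of $x$ alone.*

**Proof.** Give $x$ weight 1 and $g$ weight 2. Take for $x,y$ suitable positive multiples of $v,r$. The vector field becomes $\partial_\theta+\sum_{n\ge1}X_n$, where $X_n=y(A_n\partial_x+B_n\partial_g)$, the polynomials $A_n,B_n$ have weights $n-1,n$, and $X_1$ has mean $y\partial_x$. The field is reversed by $(\theta,x)\mapsto(-\theta,-x)$.

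We treat $n=1,\dots,15$ in turn, using time-one maps of fields tangent to $y=0$. The zero-mean primitive in $\theta$ of the oscillating part of $X_n$ removes that part, and it vanishes on $y=0$. For even $n$, the mean of $X_n$ is zero by reversibility.

For odd $n\ge3$, let the mean be $y(A\partial_x+B\partial_g)$. Since
$$[y\partial_x,\ a\partial_x+c\partial_g]=(ya_x-2xa-c)\partial_x+yc_x\partial_g,$$
we can remove it by solving $c_x=B$ and $ya_x-2xa-c=yA$, with $a,c$ of weights $n,n+1$. The first equation leaves the coefficient of $g^{(n+1)/2}$ in $c$ free. The operator $y\partial_x-2x$ sends $x^j$ to $(j-2)x^{j+1}+jgx^{j-1}$, and only odd $j$ occur in $a$. So the second equation is an invertible triangular system. It also shows that $a\partial_x+c\partial_g$ is tangent to $y=0$.

All these changes commute with the reversor and leave lower weights unchanged. ∎

Let $z$ be a large complex number, put $\varepsilon=1/z$, and set
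$$x=\varepsilon E\tan S,\qquad y=\varepsilon^2E^2\sec^2S,\qquad \chi=|\varepsilon|(1+|\tan S|).$$
Then $g=\varepsilon^2E^2$. For $|E-1|\le\frac12$ and small $\chi$, equations (8) give
$$E'=\sec^2S\cdot O(\chi^{16}),\qquad S'=\varepsilon E+O(|z|\chi^{17}), \tag{9}$$
where the two $O$-terms are analytic functions of $(\theta,E,\tan S,\varepsilon)$.

For $|\arg z|<5\pi/8$, call $\psi\in[\pi/4,3\pi/4]$ *admissible* if $\pi/8<\psi+\arg z<7\pi/8$. The admissible angles form a nonempty interval. Let
$$\Sigma_\psi=\{\sigma\in\mathbb C:|\operatorname{Im}(e^{-i\psi}\sigma)|<\tfrac12\},$$
and let $\Sigma(z)$ be the union of the admissible strips. This set is star-shaped about $0$.

We use the Banach algebra norm $\|f\|=\sum|f_k|$ for $f=\sum f_ke^{ik\theta}$, and the operator $\mathcal D=z\partial_\theta+\partial_\sigma$. For real $\Omega_0$, a right inverse $K$ of $\mathcal D+iz\Omega_0$ is given by
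$$(Kf)_k(\sigma)=\int_*^\sigma e^{i(k+\Omega_0)z(\sigma'-\sigma)}f_k(\sigma')\,d\sigma'.$$
The path starts at $0$ if $k+\Omega_0=0$. Otherwise it is a ray in an admissible strip, starting at $\operatorname{sign}(k+\Omega_0)\,\infty\, e^{i\psi}$. If $f$ has a fixed exponential growth rate and $z$ is large, Cauchy's theorem shows that the choice of $\psi$ does not matter. For some $c=c(\Omega_0)>0$,
$$\|Kf(\sigma)\|\le\int_{[0,\sigma]}\|f\|\,|d\sigma'|+\int_{\mathbb R}e^{-c|z||l|}\,\|f(\sigma+le^{i\psi})\|\,dl. \tag{10}$$

**Lemma 4.** *For large $z$ with $|\arg z|<5\pi/8$ there are functions $E(\sigma,\theta)$ and $S(\sigma,\theta)$ on $\Sigma(z)\times\mathbb R$, holomorphic in $(z,\sigma)$ and periodic in $\theta$, which solve (9) along every line $\sigma=\varepsilon\theta+\mathrm{const}$. They are real for real arguments, and*
$$\|E-1\|\le C|\varepsilon|^{15},\qquad \|S-\sigma\|\le C|\varepsilon|^{15}(1+|\sigma|).$$

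**Proof.** We must solve $\mathcal DE=f_1\sec^2S$ and $\mathcal DS=E+f_2$, where $f_1,f_2=O(\varepsilon^{15})$ for bounded $\tan S$. With $\Omega_0=0$, consider the map
$$(E,S)\mapsto\Big(1+K(f_1\sec^2S),\ \ \sigma+K\big(K(f_1\sec^2S)+f_2\big)\Big)$$
on the ball $\|E-1\|\le c_0$, $\|S-\sigma\|\le c_0(1+|\sigma|)$.

For small $c_0$ and $\sigma\in\Sigma(z)$, the disc of radius $2c_0(1+|\sigma|)$ about $\sigma$ satisfies $|\tan|\le C$ and $|\sec^2|\le Ce^{-|\sigma|}$. By Taylor expansion, on the ball, $\tan S$ is bounded in norm, while $\sec^2S$ and its derivative in $S$ are $O(e^{-|\sigma|})$.

By (10), $K$ maps functions of order $e^{-|\sigma|/2}$ to bounded ones, and bounded functions to ones of order $1+|\sigma|$, uniformly in $z$. In the weighted supremum norms defining the ball, the map thus has Lipschitz constant $O(\varepsilon^{15})$ and moves the center by $O(\varepsilon^{15})$. Its fixed point is the required solution.

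The restriction of this solution to an admissible strip is the unique fixed point on that strip, so it is holomorphic in $z$. For real $z$ the map commutes with complex conjugation, which gives reality. ∎

Denote by $\gamma^\pm_{z,\tau}$ the solution carried by the line $\sigma=\pm\pi/2+\varepsilon(\theta-\tau)$, $\theta\in\mathbb R$. This line crosses $\Sigma(z)$ in an interval, and
$$\gamma^-_{z,\tau}=\gamma^+_{z,\tau+\pi z}. \tag{11}$$
These complex solutions come close to the real phase space, in the following sense.

**Lemma 5.** *Fix a large $\zeta_1$. Let $z$ be large and $|\operatorname{Im}\tau|\le\frac12$. The line of $\gamma^-_{z,\tau}$ crosses the axis of an admissible strip at a bounded value of $\sigma$. From there the solution continues backward to $\theta=\operatorname{Re}\tau+\zeta_1$, with*
$$|x|+|y|^{1/2}\le C/|\theta-\operatorname{Re}\tau|$$
*and $C$ independent of $\zeta_1$. Its end point lies within $O(|\operatorname{Im}\tau|+|\varepsilon|^{2/3})$ of a fixed compact subset of $M$. The same holds for $\gamma^+_{z,\tau}$, continued forward to $\operatorname{Re}\tau-\zeta_1$.*

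**Proof.** The two cases are symmetric, so we treat $\gamma^-$. Put $\zeta=\theta-\operatorname{Re}\tau$. Admissibility implies that the crossing occurs at $\zeta\asymp|z|$. It also implies that the segment from $\zeta=0$ to the crossing stays away from all poles of $\tan$ except $-\pi/2$.

First we go back to $\zeta_0=|z|^{1/3}$. As long as $|S-\sigma|\le|\varepsilon|$ and $|E-1|\le\frac12$, we have $\chi\le C/\zeta\le C|\varepsilon|^{1/3}$. Then (9) gives $E'=O(\varepsilon^4)$, so $E-1=O(\varepsilon^3)$. It follows that $S'-\varepsilon=O(\varepsilon^4)$, so $S-\sigma=O(\varepsilon^3)$. The assumed bounds therefore persist. With $w=-1/x$, at $\zeta_0$ we have
$$w=\theta-\tau+O(\varepsilon),\qquad g=O(\varepsilon^2)=O(\zeta_0^{-6}).$$

From here on we use (8) in the form
$$w'=1+gw^2+O(w^{-15}),\qquad g'=O(w^{-18}),$$
valid for $|gw^2|\le1$. As long as $|w-\zeta|\le1$ and $|g|\le\zeta^{-4}$, integration gives $g=O(\zeta^{-6})$ and $w=\theta-\tau+O(\zeta^{-3})$. So these bounds persist down to $\zeta_1$.

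The equations are real, and by Cauchy's estimates their remainders have first derivatives $O(\zeta^{-13})$. Hence $m=|\operatorname{Im}w|+\zeta^4|\operatorname{Im}g|$ satisfies $-dm/d\zeta\le C\zeta^{-2}m$. Thus
$$m(\zeta_1)\le Cm(\zeta_0)\le C(|\operatorname{Im}\tau|+|\varepsilon|^{2/3}).$$
On the real set $|w-\zeta_1|\le1$, $|g|\le\zeta_1^{-4}$, the variable $y=w^{-2}+g$ is small and positive. This is the required compact subset of $M$. ∎

## V. Fourier series of a first integral

We can now show that only resonant terms occur in (6).

**Theorem 1.** *For every polynomial integral, $c_{k\alpha\beta}\equiv0$ unless $k+(\alpha-\beta)\cdot\omega(0)=0$.*

**Proof.** Let $\Xi$ be the vector of coefficients of $\mathcal P$ in the monomials $\xi(Z)^\alpha\bar\xi(Z)^\beta$ formed with $D_j(0)$. Along solutions, $\Xi'=\Lambda\Xi$. By Lemma 1, $\Lambda$ is analytic near $x=y=0$, where it equals $i\Omega$ for a constant real diagonal matrix $\Omega$. It is traceless, because it comes from a representation of a sum of copies of $\mathfrak{sl}_2$. For a planar first integral, $\Xi$ is the integral itself and $\Lambda=0$.

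*Step 1: a fundamental matrix.* On the surface of Lemma 4, $B=z(\Lambda-i\Omega)$ is uniformly bounded in norm. We solve
$$\mathcal D\Psi=iz[\Omega,\Psi]+B\Psi$$
in the form $\Psi=\mathrm{Id}+K(B\Psi)$, taking $\Omega_0=\Omega_l-\Omega_j$ in the entry $(j,l)$.

With the weight $e^{L|\sigma|}$, estimate (10) bounds the norm of $K$ by $C(1/L+1/|z|)$. For a fixed large $L$ we thus obtain a solution, holomorphic in $(z,\sigma)$, with
$$\|\Psi\|\le Ce^{L|\sigma|},\qquad \Psi(0,\theta)=\mathrm{Id}+O(\varepsilon).$$
Since $\mathcal D\det\Psi=0$, the $k$-th Fourier coefficient of $\det\Psi$ is a multiple of $e^{-ikz\sigma}$. For $k\ne0$ the growth bound makes it vanish. So $\det\Psi=1+O(\varepsilon)$ everywhere, and $\Psi e^{i\Omega\theta}$ is a fundamental matrix along each $\gamma^\pm_{z,\tau}$.

*Step 2: comparison of the two ends.* The function $\Xi$ extends holomorphically to a neighborhood of the compact sets of Lemma 5. For large $z$ and $|\operatorname{Im}\tau|<\delta_0$, with $\delta_0$ small and fixed, it is therefore defined at the end point of $\gamma^\pm_{z,\tau}$. We transport this value to $\Sigma(z)$ by the linear equation, and write the result as
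$$\Psi e^{i\Omega(\theta-\tau)}C^\pm(z,\tau).$$
The vectors $C^\pm$ are holomorphic and $2\pi$-periodic in $\tau$. Lemma 5 gives $\Lambda-i\Omega=O(1/|\theta-\operatorname{Re}\tau|)$ during the transport, so they grow at most like a power of $|z|$.

For real $z$ and $\tau$, the solution (11) is real and stays in $M$ between its two end points. Both transported values then equal $\Xi$, and so
$$C^-(z,\tau)=e^{-i\pi z\Omega}C^+(z,\tau+\pi z).$$
For the $k$-th Fourier coefficient of the $j$-th component this reads
$$C^-_{jk}(z)=e^{i\pi z(k-\Omega_j)}C^+_{jk}(z).$$
By analytic continuation, this identity holds in the whole sector. Therefore, for some $n$,
$$|C^-_{jk}C^+_{jk}|\le C|z|^{n}e^{-\pi|k-\Omega_j||\operatorname{Im}z|}$$
in a half-plane $\operatorname{Re}z\ge z_0$.

A bounded holomorphic function $f\not\equiv0$ in such a half-plane satisfies $\int\log|f(z_0+il)|\,(1+l^2)^{-1}dl>-\infty$; see [13]. Applied to $z^{-n}C^-_{jk}C^+_{jk}$, this shows that $C^-_{jk}=0$ unless $k=\Omega_j$. The value transported along $\gamma^-_{z,\tau}$ is thus
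$$\widetilde\Xi=\Psi(\sigma,\theta)\,e^{i\Omega\theta}C(z),\qquad C(z)=C^-(z,0). \tag{12}$$
This expression solves the linear equation along $\gamma^-_{z,\tau}$ for *every* complex $\tau$. It is $O(e^{L|\sigma|})$, locally uniformly in $z$.

*Step 3: passage to real collision orbits.* Let $Y$ be large, $|z-iY|<1$ and $\operatorname{Im}\tau>-2$. The line of $\gamma^-_{z,\tau}$ meets the axis of $\Sigma_{\pi/4}$ at a time $\theta_0$ and at a point $\sigma_0=-|\sigma_0|e^{i\pi/4}$, where
$$2\le|\sigma_0|\le C(1+|\operatorname{Im}\tau|/Y).$$
For $\theta\ge\theta_0$, equations (9) keep $E$ close to 1 and give $\operatorname{Im}S\le-1-|\varepsilon|(\theta-\theta_0)/2$. Thus $\sec^2S$ and $\tan S+i$ are $O(e^{-|\varepsilon|(\theta-\theta_0)})$.

It follows that $E\to E_\infty=1+O(\varepsilon^{15})$ and $x\to x_\infty=-i\varepsilon E_\infty$. Moreover, up to an error $O(\varepsilon^{16}e^{-|\varepsilon|(\theta-\theta_0)})$, $S'$ is a periodic function of the form $\varepsilon+O(\varepsilon^{16})$. Let $\bar\varepsilon$ be its mean. Then
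$$\tau_\infty:=\lim_{n\to\infty}\Big(2\pi n-\frac{S(2\pi n)+\pi/2}{\bar\varepsilon}\Big)=\tau+O\big(\varepsilon^{14}(1+|\sigma_0|)\big),$$
and
$$y(2\pi n)\sim4x_\infty^2\,e^{-2i\bar\varepsilon(2\pi n-\tau_\infty)}. \tag{13}$$
Comparison with Lemma 2 gives $\lambda(v_\infty)=-2i\bar\varepsilon$.

The function $\tau_\infty-\tau$ is holomorphic, periodic in $\tau$, and of at most linear growth. By the maximum principle it is uniformly $O(Y^{-14})$. Also $-i/x_\infty=z+O(Y^{-14})$. By Cauchy's estimates and a contraction, the equations $x_\infty=-1/Y$, $\tau_\infty=\tau_1$ have a solution
$$(z,\tau)=(iY,\tau_1)+O(Y^{-14}),$$
holomorphic for $\operatorname{Im}\tau_1>-1$.

All these orbits have the same real limit $v_\infty=v_Y<0$, which tends to $0$ as $Y\to\infty$. For real $\tau_1$, formula (13) gives $R>0$. By Lemma 2 the orbit is then a real collision orbit, and its phase is $\tau_1$ plus a real constant. Since $|\operatorname{Im}\tau|<\delta_0$ and the orbit stays in $M$ from its end point onward, (12) agrees with $\Xi$ on it.

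For all $\tau_1$ in the half-plane, the map $Z(\theta_0)\mapsto W$ and its inverse are bounded by a constant depending only on $Y$. Indeed, $e^{\theta N(v_Y)}$ is bounded for real $\theta$, while $r$ and $v-v_Y$ are $O(e^{-|\varepsilon|(\theta-\theta_0)})$.

Hence (12) extends the function (7), at $v_\infty=v_Y$, holomorphically to $\operatorname{Im}\varphi\ge0$. The extension is bounded by $C_Ye^{C_1\operatorname{Im}\varphi/Y}$, with $C_1$ independent of $Y$. Moving the contour of the Fourier integral upward gives
$$c_{k\alpha\beta}(v_Y)=0\quad\text{if}\quad k+(\alpha-\beta)\cdot\omega(v_Y)<-C_1/Y.$$
If $k+(\alpha-\beta)\cdot\omega(0)<0$, this applies to all large $Y$, so $c_{k\alpha\beta}\equiv0$ by analyticity. The positive case follows because $c_{-k,\beta,\alpha}=\overline{c_{k\alpha\beta}}$. ∎

## VI. Nonintegrability in the plane

**Theorem 2.** *Let $d=2$. For every $\mu>1$, $b>0$ and $h\in\mathbb R$, every first integral on $M$ is constant.*

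**Proof.** Suppose that $F$ is a nonconstant first integral. By Theorem 1, $F$ is a function of $v_\infty$ on the collision orbits with $u>0$ and $v_\infty\in(-\nu,0)$. The reflection $(\theta,u)\mapsto(-\theta,-u)$ gives the same conclusion for $u<0$.

We will connect these two regions by a complex path close to the separatrix
$$r=0,\qquad v=-\nu,\qquad u=u_0(\theta)=\nu\sqrt{\mu-1}\,\frac{\sin\theta}{\sqrt\Delta}.$$
Put $\kappa=\sqrt{\mu/(\mu-1)}>1$.

*Step 1: the domain of $v_\infty$.* Let $a>0$ be small and $\theta$ real. If $|v+\nu-a|\le a/2$ and $|r|\le c_1a$, with $c_1$ a small constant, then (3) gives $u\neq0$ and $|\arg u^2|<\pi/4$. By (4),
$$|r|'\le-\frac{\nu|r|}{4|u|},\qquad |v'|\le-C|r|'.$$
So $r$ decays exponentially, and $v$ varies by less than $a/4$ if $c_1$ is small. Thus $v_\infty$ is holomorphic for $|v+\nu-a|<a/4$, $|r|<c_1a$.

Fix a small $c>0$ and let $\Gamma$ be the upper semicircle from $\theta=c$ to $\theta=-c$. Along $\Gamma$ we use (4), with the branch of $u$ close to $u_0$. This flow changes $r$ by a bounded factor and $v$ by $O(r)$. Hence $v_\infty$ continues from $\theta=c$ to a holomorphic integral $V$ near $\Gamma\times B_a$, where
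$$B_a=\{|r|<2c_2a,\ |v+\nu-a|<a/8\}$$
and $c_2>0$ does not depend on $a$.

*Step 2: the continuation of $F$.* We claim that, for small $a$, $F$ continues holomorphically along the path
$$\theta\in\Gamma,\qquad r=c_2a,\qquad v=-\nu+a,$$
and that the continuation agrees with $F$ at both real ends.

Use $X=(\theta,u)$ as the unknown and $l=\log(r/c_2a)$ as a real time. Equations (2) and (3) give $dX/dl=f(X,r)$, with $f$ holomorphic near the origin and $f(0,r)=0$. The linear part at $r=0$ has eigenvalues $\pm1/\kappa$.

Choose $0<\eta<\min(1/\kappa,1-1/\kappa)$, and then take $c$ and $r_0<\delta$ small. The solution $X^0$ of $dX/dl=f(X,0)$ starting at $(\theta,u_0(\theta))$ stays on the separatrix, where $d\theta/dl=-u_0/\nu$. It is therefore $O(e^{-(1/\kappa-\eta)l})$. In an adapted norm, for $r\le r_0$ and as long as $X-X^0$ is small,
$$\frac d{dl}|X-X^0|\le(1/\kappa+\eta)|X-X^0|+Cr|X^0|,\qquad |X-X^0|_{l=0}=O(a).$$
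Hence $|X-X^0|\le Cae^{\vartheta l}$ for some $\vartheta<1$.

At $r=r_0$ we have $e^l\asymp1/a$. So the image of the whole path tends to the point $(\theta,u,r)=(0,0,r_0)$ of $M$ as $a\to0$. The function $F$ is holomorphic near that point, and its pullback by the flow is the desired continuation. It agrees with $F$ at the ends because the real orbits used there stay in $M$.

*Step 3: a necessary condition.* The identity $dF\wedge dV=0$ continues along the path. At the final point $u<0$, and $dF\wedge dv_\infty=0$ there as well. Since $dF$ vanishes on no open set, $dV\wedge dv_\infty=0$ near that point. By the identity theorem this holds on all of $\{\theta=-c\}\times B_a$.

Write $V=v+rG(\theta,v)+O(r^2)$. By reflection, $v_\infty=v+rG(c,v)+O(r^2)$ at $\theta=-c$, $u<0$. Setting $r=0$ in the Jacobian of $(V,v_\infty)$ yields
$$G(-c,v)=G(c,v),\qquad v=-\nu+a. \tag{14}$$
The function $G$ is determined along $\Gamma$ by
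$$uG_\theta+vG+\Delta^{-1/2}=0,\qquad G(c,v)=\int_0^\infty e^{vs}\Delta(\theta(s))^{-1/2}ds,$$
where $u=u(\theta,0,v)$ and $\theta(s)$ is the solution on $r=0$ starting at $c$. By dominated convergence and continuous dependence on parameters, (14) also holds for $a=0$.

*Step 4: a residue.* On the separatrix put $\sqrt\mu\cot\theta=\sinh\zeta$ and $T=\tanh\zeta$. Then
$$-\frac{\nu\,d\theta}{u_0}=\frac{\kappa(\kappa^2-1)}{\kappa^2-T^2}\,d\zeta,\qquad \frac{d\theta}{u_0\sqrt\Delta}=-\frac{d\zeta}{\nu(\mu-1)\sqrt{\kappa^2-T^2}}.$$
Integration gives
$$G=\frac{e^{-\kappa\zeta}}{\nu(\mu-1)}\sqrt{\frac{\kappa+T}{\kappa-T}}\ \int_{-\infty}^\zeta\frac{e^{\kappa\zeta'}\,d\zeta'}{\kappa+\tanh\zeta'}.$$
Along $\Gamma$, $\zeta$ moves from a large real number $\zeta_c$ to $\zeta_c-i\pi$, and its real part stays large. The square root returns to its initial value.

Since $\tanh$ has period $i\pi$, condition (14) says that $e^{\kappa\zeta}/(\kappa+\tanh\zeta)$ has zero integral around the part of the strip $-\pi<\operatorname{Im}\zeta<0$ lying to the left of this path. But the integrand has exactly one pole there,
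$$\zeta_*=-\operatorname{artanh}(1/\kappa)-i\pi/2,$$
with residue $e^{\kappa\zeta_*}/(1-\kappa^2)\ne0$. This contradiction proves the theorem. ∎

## VII. Nonintegrability in higher dimensions

Theorem 2 makes a first integral constant on the invariant plane. To control its normal derivatives we need the following fact.

**Lemma 6.** *No nonzero polynomial integral involves a normal direction.*

**Proof.** Otherwise, choose such a $\mathcal P$ involving as few directions as possible. Let $j$ be the direction involved with the smallest $\mu_j$, and put $m=m_j$. Then $D_j$ has a simple zero at $v_*$, where the other $D_i$ are positive.

Near $v_*$, the Fourier coefficients of $\mathcal F$ are polynomials in the $(Q_i,P_i)$ that are analytic in $v$. Substituting
$$P_i=\frac{\xi_i+\bar\xi_i}2,\qquad Q_i=\frac{\xi_i-\bar\xi_i}{2i\sqrt{D_i}}$$
shows that $c_{k\alpha\beta}$ is meromorphic in $\sqrt{D_j}$, and that changing the sign of this root exchanges $\alpha_j$ with $\beta_j$.

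So if $c_{k\alpha\beta}\not\equiv0$, the coefficient with $\alpha_j,\beta_j$ exchanged is also nonzero. Both must satisfy the resonance condition of Theorem 1. Since $\omega_j(0)>0$, this forces $\alpha_j=\beta_j$. Hence $m$ is even and
$$\mathcal F=(P_j^2+D_jQ_j^2)^{m/2}\,\mathcal R,$$
where $\mathcal R\not\equiv0$ does not involve $j$. As the coefficient of $P_j^m$, $\mathcal R$ is analytic on $I\times\mathbb R$.

Now form the classical transvectant
$$\mathcal T=\sum_{l=0}^m(-1)^l\binom ml\big(\partial_{q_j}^{m-l}\partial_{p_j}^l\mathcal P\big)\big(\partial_{q_j}^l\partial_{p_j}^{m-l}\mathcal P\big).$$
It is unchanged by linear substitutions of determinant one in $(q_j,p_j)$. It is therefore a polynomial integral that does not involve $j$, and it can be computed from $\mathcal F$:
$$\mathcal T=c_m\,D_j(v_\infty)^{m/2}\,\mathcal R^2.$$
Here $c_m>0$, because only even $l$ contribute.

By minimality, $\mathcal T$ involves no direction, so it is constant by Theorem 2. But it vanishes at $v_\infty=v_*$ without vanishing identically, a contradiction. ∎

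**Theorem 3.** *If $d\ge2$ and the $\mu_j$ are distinct, every first integral on $M$ is constant.*

**Proof.** By Theorem 2 we may assume that $F$ vanishes on the planar submanifold. If $F\not\equiv0$, its lowest nonzero Taylor term in the normal variables is conserved by the normal variational equations. These equations decouple, so each multihomogeneous component of that term is a polynomial integral. This contradicts Lemma 6. ∎

We now allow repeated coefficients.

**Theorem 4.** *Let $d\ge2$, $b>0$ and $h\in\mathbb R$, and suppose that the $\mu_j$ are not all equal. For every first integral $F$ on $M$, the differential $dF$ is, on a dense open set, a linear combination of the differentials of the angular momenta $q_ip_j-q_jp_i$ with $\mu_i=\mu_j$.*

*Consequently, (1) is Liouville integrable with real-analytic integrals if and only if all the $\mu_j$ are equal.*

**Proof.** Group the coordinates into blocks with equal coefficients.

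*Blocks of size at most two.* Let $\ell=(\ell_1,\dots,\ell_n)$ be the angular momenta of the double blocks, and put $\mathcal Z=\{\ell=0\}\subset M$. A choice of a line in each double block defines an invariant submanifold $\Pi\subset\mathcal Z$ to which Theorem 3 applies. These submanifolds cover $\mathcal Z$. Two of them that differ in only one line meet where that block vanishes, because there are at least two blocks.

Near any point of $\mathcal Z$, we can choose coordinates on $M$ that include the four variables of each vanishing double block and the $\ell_i$ of the other double blocks. Indeed, their Hamiltonian vector fields and that of $H$ are independent at that point. So $\mathcal Z$ is locally the product of a manifold and of cones $\{\ell_i=0\}\subset\mathbb R^4$. The complex germ defined by $\ell=0$ is thus reduced and irreducible, and it has regular real points arbitrarily near the base point. An analytic function that vanishes on $\mathcal Z$ therefore lies locally in the ideal $(\ell)$.

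Suppose that, for some polynomial $\Phi$, we have locally along $\mathcal Z$
$$F-\Phi(\ell)=\sum_{|\alpha|=m}c_\alpha\ell^\alpha$$
with analytic $c_\alpha$. This holds for $m=0$. The restrictions $c_\alpha|_{\mathcal Z}$ are uniquely determined, since the $d\ell_i$ are independent on a dense part of $\mathcal Z$. They are therefore globally defined and conserved.

By Theorem 3 they are constant on each $\Pi$, and hence on $\mathcal Z$. Each $c_\alpha$ then differs from a constant by an element of $(\ell)$, which gives the same statement for $m+1$. By induction, $dF\wedge d\ell_1\wedge\dots\wedge d\ell_n$ vanishes to infinite order on $\mathcal Z$, and thus on all of $M$.

*Arbitrary blocks.* Take a point where $q\cdot p\ne0$ and where each multiple block has nonzero angular momentum. These angular momenta determine a plane in each such block. Their whole level set therefore lies in an invariant subsystem with blocks of size at most two. In that subsystem $dH$ and the $d\ell_i$ are independent at the point, since the flow changes $|q|$ and rotations do not. By the first case, $F$ is locally constant on the level set. This gives the assertion on the dense open set of such points at which the angular momenta have locally constant rank.

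*Liouville integrability.* Let the blocks have sizes $n_1,\dots,n_k$, with $k\ge2$. At a generic point of phase space, the Hamiltonian field of any analytic integral lies in the span of the field of $H$ and the rotation fields. This follows from the first assertion near collision, and elsewhere by analyticity.

For $n_i\ge2$, a generic orbit of $SO(n_i)$ has dimension $2n_i-3$, and the symplectic form has rank $2n_i-4$ on it. Its isotropic subspaces have dimension at most $n_i-1$. The number of independent commuting integrals is therefore at most
$$1+\sum(n_i-1)=d-k+1<d.$$
If all the $\mu_j$ are equal, (1) is a central force problem, which is integrable. ∎

## VIII. Absence of chaos at nonnegative energy

Real-analytic nonintegrability is usually deduced from a horseshoe. For $h\ge0$ the classical Lagrange–Jacobi identity shows that no horseshoe exists.

**Theorem 5.** *If $h\ge0$, the level $H=h$ contains no recurrent orbit and no nonempty compact invariant set. It carries $C^\infty$ conserved functions that are nonconstant on $M$.*

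**Proof.** The function $v=q\cdot p$ satisfies
$$\dot v=2h+\frac1\rho>0,$$
which proves the first assertion. It also shows that the section $\{v=0\}$ is transverse to the flow and meets each orbit at most once.

Take a nonzero smooth function on this section with compact support in $M$. Extend it along the flow, and by zero to the orbits that miss the section. Since $|q|^2$ is strictly convex in time, the orbits through the support have their minimum distance on the section, and they tend to infinity uniformly as $t\to\pm\infty$. Their union is therefore closed, and the extension is smooth. ∎

In particular, the zero-energy chaos announced in [3, Theorem 1] cannot consist of a horseshoe or of any other recurrent motion. That level nevertheless has no nonconstant real-analytic first integral, by Theorem 2, for weak and strong anisotropy alike.

## References

[1] M. C. Gutzwiller, The anisotropic Kepler problem in two dimensions, *J. Math. Phys.* **14** (1973), 139–152.

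[2] S. Craig, F. Diacu, E. A. Lacomba and E. Pérez, On the anisotropic Manev problem, *J. Math. Phys.* **40** (1999), 1359–1375.

[3] F. Diacu and M. Santoprete, Nonintegrability and chaos in the anisotropic Manev problem, *Physica D* **156** (2001), 39–52; arXiv:nlin/0005051.

[4] F. Diacu and M. Santoprete, On the global dynamics of the anisotropic Manev problem, *Physica D* **194** (2004), 75–94; arXiv:nlin/0208012.

[5] M. Arribas, A. Elipe and A. Riaguas, Non-integrability of anisotropic quasi-homogeneous Hamiltonian systems, *Mech. Res. Comm.* **30** (2003), 209–216.

[6] P. Acosta-Humánez, M. Álvarez-Ramírez and J. Delgado, Non-integrability of some few body problems in two degrees of freedom, arXiv:0811.2638.

[7] F. Diacu, E. Pérez-Chavela and M. Santoprete, The Kepler problem with anisotropic perturbations, *J. Math. Phys.* **46** (2005), 072701; arXiv:0909.4906.

[8] J. Moser, *Stable and Random Motions in Dynamical Systems*, Princeton University Press, 1973.

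[9] P. Mardešić, R. Roussarie and C. Rousseau, Modulus of analytic classification for unfoldings of generic parabolic diffeomorphisms, *Moscow Math. J.* **4** (2004), 455–502.

[10] V. G. Gelfreich and V. F. Lazutkin, Splitting of separatrices: perturbation theory and exponential smallness, *Russian Math. Surveys* **56** (2001), 499–558.

[11] S. L. Ziglin, Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics. I, *Funct. Anal. Appl.* **16** (1982), 181–189.

[12] H. W. Braden, A completely integrable mechanical system, *Lett. Math. Phys.* **6** (1982), 449–452.

[13] P. Koosis, *Introduction to $H_p$ Spaces*, 2nd ed., Cambridge University Press, 1998.
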